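# Intrinsic Hölder estimates for nonlocal operators from a single maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the regularity theorem of Kassmann and Mimica for nonlocal operators with measurable kernels that need not obey any power scaling. The proof evaluates the equation at one maximum point of a function of two variables. It uses no growth lemma, Harnack inequality, stochastic process or iteration. It also removes one hypothesis of the theorem and gives an explicit exponent, of optimal order in the ellipticity constant.

## 1. The theorem

Let $d\ge1$ and $R_0\in(0,\infty]$, and let $\ell:(0,R_0)\to(0,\infty)$ be measurable. Put
$$
j(s)=s^{-d}\ell(s),\qquad L(r)=\int_r^{R_0}\ell(s)\,\frac{ds}{s}.
$$
Assume that $L$ is finite on $(0,R_0)$, that $L(0+)=\infty$, and that for some $c_L\in(0,1)$ and $\gamma\in(0,2)$,
$$
\ell(t)\ge c_L\,(t/s)^{-\gamma}\,\ell(s)\qquad(0<s\le t<R_0).\tag{1}
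$$
Let $K(x,h)\ge0$ be measurable and even in $h$. Assume that for some $\kappa,K_0\ge1$ and all $x\in\mathbb R^d$,
$$
\kappa^{-1}j(|h|)\le K(x,h)\le\kappa\, j(|h|)\quad(0<|h|<R_0),\qquad
\int_{\mathbb R^d}(1\wedge|h|^2)\,K(x,h)\,dh\le K_0.\tag{2}
$$
Define
$$
Au(x)=\int_{\mathbb R^d}\delta u(x,h)\,K(x,h)\,dh,\qquad
\delta u(x,h)=\frac{u(x+h)+u(x-h)}2-u(x).
$$
Since $K$ is even in $h$, this equals the usual expression
$\int\big(u(x+h)-u(x)-\langle\nabla u(x),h\rangle\mathbf 1_{B_1}(h)\big)K(x,h)\,dh$.

**Theorem.** *Let*
$$
\beta=2^{-d-11}\,c_L^2\,(2-\gamma)\,\kappa^{-2}.
$$
*There is a constant $c$ with the following property. Let $r\in(0,\infty)$ with $r\le R_0/2$, let $f\in L^\infty(B_r)$, and let $u\in C_b^2(\mathbb R^d)$ satisfy $Au=f$ in $B_r$. Then, for all distinct $x,y\in B_{r/4}$,*
$$
|u(x)-u(y)|\le c\left(\frac{L(r)}{L(|x-y|)}\right)^{\beta}
\left(\|u\|_\infty+\frac{\|f\|_{L^\infty(B_r)}}{L(r)}\right).\tag{3}
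$$
*The constant $c$ depends only on $d,\kappa,c_L,\gamma$ and, when $R_0<\infty$, on $K_0$, $R_0$ and $L(R_0/2)$.*

### Previous results

Estimate (3), with an unspecified $\beta\in(0,1)$, is the main theorem of Kassmann and Mimica [KM, Theorem 3]. They assume in addition that $\ell(t)\le c_U(t/s)^d\ell(s)$ for $s\le t$, which is their condition $(\ell_3)$. Their theorem extends the work of Bass and Levin [BL] and Silvestre [S] on power kernels to kernels such as $|h|^{-d}\mathbf 1_{B_1}(h)$.

The proof in [KM] has three stages:

1. a growth lemma relative to a specially constructed measure;
2. an induction over intrinsic radii, with control of the tails at each step;
3. an extension of $\ell$ and $K$ that reduces finite $R_0$ to $R_0=\infty$.

Hansen [H] streamlined the probabilistic approach of [KM]. His proof covers $f=0$, assumes an associated Markov process, and combines exit estimates with an induction on oscillations. Jarohs, Kassmann and Weth [JKW] prove continuity of weak solutions for more general weakly singular kernels, again through a growth lemma.

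For power kernels, the shortest proof I know obtains a weak Harnack inequality by touching with a bump function and then iterates it [FR, §3.3]. Kim, Schleef and Schwab [KSS] also iterate a weak Harnack inequality, for truncated kernels. All these proofs first establish an estimate at one scale and then run an induction over scales.

### What is new

The proof below needs neither the one-scale estimate nor the induction. It consists of one calculus lemma and one maximum argument, and it quotes no result from the literature. It also shows that $(\ell_3)$ is unnecessary.

The exponent has order $\kappa^{-2}$, which Section 3 shows to be optimal. Tracking the constants in the proof in [KM] gives an exponent that is exponentially small in $\kappa^2$. The growth lemma and the probabilistic variant in [KM] are separate statements, which we neither use nor reprove.

The idea is to trap $u$ between two barriers of the shape $\pm L(|\cdot|)^{-\beta}$, one touching from above at $x$ and one from below at $y$. Let $m$ be the height of the barrier at distance $\rho=|x-y|$. Away from $x$ and $y$, the two gaps between $u$ and the barriers add up to at least $m$, whatever the values of $u$. The kernels at $x$ and $y$ share a mass of order $L(\rho)$ in that region, so the gaps contribute order $mL(\rho)$ to the operator. The barriers themselves contribute at most order $\beta mL(\rho)$. For small $\beta$ these bounds are incompatible unless $mL(\rho)$ is controlled by the data.

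Proving Hölder estimates by doubling variables goes back to Ishii and Lions [IL]. Using the common mass of two kernels is Doeblin's coupling idea. For nonlocal operators with continuity assumptions on the coefficients, these methods appear in [BCI] and [LW]. A related two-point method for stochastic games is in [LP]. Here the small factor $\beta$ makes continuity of the coefficients unnecessary.

## 2. Proof of the theorem

**Normalization.** If $R_0<\infty$, the jumps with $|h|\ge R_0$ contribute to $|Au|$ at most
$$
2K_0\max(1,R_0^{-2})\,\|u\|_\infty\le C\,L(r)\,\|u\|_\infty,
$$
because $L(r)\ge L(R_0/2)$. Moving this term into $f$ only changes the constant in (3). We may therefore assume that $K(x,h)=0$ for $|h|\ge R_0$.

After dividing $u\not\equiv0$ by $2\|u\|_\infty+\|f\|_{L^\infty(B_r)}/L(r)$, we may also assume that
$$
\|u\|_\infty\le\tfrac12,\qquad |Au|\le L(r)\ \text{ in }B_r.\tag{4}
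$$
As in [KM], we read this pointwise. The remark at the end of the section covers the almost-everywhere reading.

Write $\omega=|\partial B_1|$, and let $\nu$ be the measure $d\nu=\ell(s)\,ds/s=-dL$ on $(0,R_0)$. In polar coordinates, $\int_{B_{R_0}}g(|h|)\,j(|h|)\,dh=\omega\int g\,d\nu$ for $g\ge0$.

### 2.1. The barrier

We first prove a standard bound, also used in [KM] and [H]:
$$
\int\Big(1\wedge\frac{s^2}{\rho^2}\Big)\,d\nu(s)\le D\,L(\rho)\quad(0<\rho\le R_0/2),
\qquad D=\frac8{c_L(2-\gamma)}.\tag{5}
$$
For $s<\rho<t<2\rho$, condition (1) gives $\ell(s)\le4c_L^{-1}(\rho/s)^\gamma\ell(t)$. Averaging over $t$ with respect to $dt/t$ gives $\ell(s)\le6c_L^{-1}(\rho/s)^\gamma L(\rho)$. So the range $s<\rho$ contributes at most $\frac34DL(\rho)$ to (5). The rest contributes $L(\rho)\le\frac14DL(\rho)$.

As a smooth substitute for $L^{-\beta}$ we take
$$
\phi(z)=H(|z|^2)^{-\beta},\quad\phi(0)=0,\qquad\text{where}\quad
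H(t)=\int\frac{s^2}{s^2+t}\,d\nu(s).
$$
By (5), and by restricting the integral to $s>\rho$, respectively,
$$
H(\rho^2)\le D\,L(\rho)\quad(\rho\le R_0/2),\qquad\quad
H(\rho^2)\ge H(2\rho^2)\ge\tfrac13L(\rho)\quad(\rho<R_0).\tag{6}
$$
Thus $\phi$ is continuous, radially increasing, and smooth away from $0$.

**Lemma.** *If $\rho=|x-y|\in(0,R_0/2]$, then*
$$
A[\phi(\cdot-y)](x)\le8\kappa\omega D\,\beta\,\phi(x-y)\,L(\rho).
$$

*Proof.* We have $H'=-\int s^2(s^2+t)^{-2}d\nu$ and $H''=2\int s^2(s^2+t)^{-3}d\nu$. The Cauchy–Schwarz inequality gives $2(H')^2\le HH''$, which says that $1/H$ is concave. Hence $H^{-\beta}$ is concave. The mean of the two numbers $|x-y\pm h|^2$ is $\rho^2+|h|^2$, so
$$
\delta\phi(x-y,h)\le\phi(x-y)\,\big(X(|h|)^\beta-1\big),\qquad
X(s)=\frac{H(\rho^2)}{H(\rho^2+s^2)}\ge1 .
$$
By (2), it suffices to show that $\int(X^\beta-1)\,d\nu\le8D\beta L(\rho)$.

For $s\le\rho$ we use that $tH(t)$ is increasing. This gives $X(s)\le1+s^2/\rho^2$, and so $X(s)^\beta-1\le\beta s^2/\rho^2$. By (5), this range contributes at most $D\beta L(\rho)$.

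For $s>\rho$ we have $H(\rho^2+s^2)\ge H(2s^2)$, so (6) gives $X(s)\le3DL(\rho)/L(s)$. Since $d\nu=-dL$ and $L(R_0-)=0$,
$$
\int_\rho^{R_0}(X^\beta-1)\,d\nu\le\Big(\frac{(3D)^\beta}{1-\beta}-1\Big)L(\rho)\le6D\beta\,L(\rho).
$$
The last step uses $(3D)^\beta\le1-\beta+3D\beta$ and $\beta\le\frac12$.

Finally, $\delta\phi(x-y,h)$ is bounded below and is $O(|h|^2)$ near $h=0$. Hence the integral defining $A[\phi(\cdot-y)](x)$ converges absolutely. $\square$

### 2.2. The maximum

Put $\theta=2^{-d-4}c_L\,\omega/\kappa$. The exponent $\beta$ was chosen so that $16\kappa\omega D\beta=\theta$.

Take a smooth $\psi:\mathbb R^d\to[0,1]$ that vanishes on $B_{r/4}$, equals $1$ outside $B_{r/2}$, and satisfies $|\nabla^2\psi|\le C(d)\,r^{-2}$. By (2) and (5), $|A\psi|\le C_1L(r)$ with $C_1=C_1(d,\kappa,c_L,\gamma)$. Set
$$
M=3+\frac{2(1+C_1)}\theta,\qquad N=M\,\big(DL(r)\big)^\beta,
$$
$$
W(x,y)=u(x)-u(y)-\psi(x)-\psi(y)-N\phi(x-y).
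$$

**It suffices to show that $W\le0$.** Indeed, for distinct $x,y\in B_{r/4}$, this and (6) give
$$
|u(x)-u(y)|\le N\phi(x-y)\le M\left(\frac{3D\,L(r)}{L(|x-y|)}\right)^\beta,
$$
which is (3) under the normalization (4).

Suppose instead that $W$ is positive somewhere. We have $W\le0$ on the diagonal, and also outside $B_{r/2}\times B_{r/2}$ because $\|u\|_\infty\le\frac12$. So $W$ attains a positive global maximum at some $(x,y)\in B_{r/2}\times B_{r/2}$. Put
$$
\rho=|x-y|\in(0,r),\qquad m=N\phi(x-y).
$$
Then $m<1$, because $W(x,y)>0$. By (6) and $L(r)\le L(\rho)$,
$$
m\ge M\Big(\frac{L(r)}{L(\rho)}\Big)^\beta\ge M\,\frac{L(r)}{L(\rho)}.\tag{7}
$$

Define the two gaps
$$
P(z)=W(x,y)-W(z,y),\qquad Q(z)=W(x,y)-W(x,z).
$$
They are nonnegative on $\mathbb R^d$, and $P(x)=Q(y)=0$. We estimate $AP(x)+AQ(y)$ in two ways.

**From above.** Up to additive constants, $P=-u+\psi+N\phi(\cdot-y)$ and $Q=u+\psi+N\phi(\cdot-x)$. So (4) and the Lemma give
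$$
AP(x)+AQ(y)\le2(1+C_1)\,L(r)+\theta\,m\,L(\rho).\tag{8}
$$

**From below.** Since $P(x)=Q(y)=0$ and $K$ is even,
$$
AP(x)+AQ(y)=\int_{\mathbb R^d}\big(P(z)\,K(x,z-x)+Q(z)\,K(y,z-y)\big)\,dz.
$$
The integrand is nonnegative. We keep only the half-annulus
$$
E=\{x+h:\ \rho\le|h|<r,\ \ \langle h,x-y\rangle\ge0\}.
$$
For $z\in E$ we have $\rho\le|z-x|\le|z-y|\le2|z-x|<R_0$. By (1) and (2), both kernels are therefore at least $2^{-d-2}c_L\kappa^{-1}j(|z-x|)$ on $E$.

In the sum of the gaps, $u(z)$ cancels. Since $\phi$ is radially increasing, for $z\in E$ we get
$$
P(z)+Q(z)=W(x,y)+2\psi(z)+N\big(\phi(z-x)+\phi(z-y)-\phi(x-y)\big)\ge m.
$$
As $\int_Ej(|z-x|)\,dz=\frac\omega2\big(L(\rho)-L(r)\big)$, it follows that
$$
AP(x)+AQ(y)\ge2\theta\,m\,\big(L(\rho)-L(r)\big).\tag{9}
$$

Comparing (8) with (9) and using $m<1$, we obtain
$$
m\,L(\rho)\le\Big(2+\frac{2(1+C_1)}\theta\Big)L(r)=(M-1)\,L(r).
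$$
This contradicts (7), and the theorem is proved. $\blacksquare$

**Remark (equations holding almost everywhere).** Suppose that $|Au|\le L(r)$ holds only almost everywhere in $B_r$. Let $k$ range over the even kernels with $\kappa^{-1}j(|h|)\le k(h)\le\kappa j(|h|)$. The values $\int_{B_{R_0}}\delta u(x,h)\,k(h)\,dh$ fill the interval with endpoints
$$
\mathcal M^\pm u(x)=\int_{B_{R_0}}\big(\kappa^{\pm1}(\delta u)^+-\kappa^{\mp1}(\delta u)^-\big)\,j(|h|)\,dh.
$$
These endpoints are continuous in $x$ by dominated convergence. The interval meets $[-L(r),L(r)]$ for almost every $x\in B_r$, and hence for every $x\in B_r$. The proof uses the kernel and the equation only at the two points $x$ and $y$. At each of them we can therefore replace $K$ by a kernel $k$ for which (4) holds, and the proof is unchanged.

## 3. The order of the exponent is optimal

This section is not needed for the theorem.

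**Proposition.** *Let $R_0=\infty$ and $\ell(s)=s^{-\alpha}$ with $0<\alpha<2$. Fix $\kappa\ge1$. Suppose that (3) holds with some exponent $\beta\in(0,1)$ for every kernel as in Section 1, where $c$ may depend on the kernel. Then $\beta\le C(d,\alpha)\,\kappa^{-2}$.*

*Proof.* We may assume that $\kappa$ is large. The constants $C$ and $C_2$ below depend only on $d$ and $\alpha$. Fix a smooth $6$-periodic function $g:\mathbb R\to[-1,1]$ with $g=1$ on $[0,2]$ and $g=-1$ on $[3,5]$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. For $0<\sigma\le\alpha/2$, set
$$
u(x)=\langle x\rangle^\sigma g(\log\langle x\rangle),\qquad
I_\pm(x)=\int\big(\delta u(x,h)\big)^\pm\,|h|^{-d-\alpha}\,dh.
$$

Let $R=\langle x\rangle$. We have $|\delta u(x,h)|\le CR^{\sigma-2}|h|^2$ for $|h|\le R/2$, and $|\delta u(x,h)|\le C|h|^\sigma$ otherwise. Hence $I_\pm(x)\le CR^{\sigma-\alpha}$.

Choose $T\in[2R,2e^6R]$ with $\log T\in6\mathbb Z$. If $2T\le|h|\le3T$, then $\langle x\pm h\rangle\in[T,4T]$, and so
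$$
\delta u(x,h)\ge T^\sigma-R^\sigma\ge\sigma R^\sigma\log2.
$$
Thus $I_+(x)\ge\sigma R^{\sigma-\alpha}/C$. Choosing $\log T\in3+6\mathbb Z$ gives the same bound for $I_-(x)$. Both ratios $I_\pm/I_\mp$ are therefore at most $C_2/\sigma$.

Now take $\sigma=C_2\kappa^{-2}$ and define
$$
K(x,h)=|h|^{-d-\alpha}\cdot
\begin{cases}
\big(I_-(x)/I_+(x)\big)^{1/2}&\text{if }\delta u(x,h)\ge0,\\
\big(I_+(x)/I_-(x)\big)^{1/2}&\text{otherwise.}
\end{cases}
$$
This kernel is measurable and even in $h$. It satisfies (2) for some $K_0$, and $Au=0$ on $\mathbb R^d$.

Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and let $u_r=u\,\chi(\cdot/r)$ for $r\ge1$. Then $\|u_r\|_\infty\le Cr^\sigma$. Since $u-u_r$ vanishes on $B_{2r}$, we also have $|Au_r|\le C\kappa r^{\sigma-\alpha}$ in $B_r$. Here $L(r)=r^{-\alpha}/\alpha$, so (3) applied to $u_r$ gives
$$
|u(x)-u(y)|\le c'\,r^{\sigma-\alpha\beta}\,|x-y|^{\alpha\beta}\qquad(x,y\in B_{r/4}),
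$$
with $c'$ independent of $r$. Since $u$ is not constant, letting $r\to\infty$ forces $\alpha\beta\le\sigma=C_2\kappa^{-2}$. $\square$
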